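\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}

\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\cu}{\operatorname{curl}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\da}{d_{\mathcal{A}}}
\newcommand{\tO}{\tilde\Omega}
\newcommand{\ii}{\mathrm{i}}

\title{Sharp spectral stability of the $curl\,curl$ operator via Piola homotopies on cavities with continuous boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

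\noindent
{\bf Abstract:} We show that the spectrum of the $curl\,curl$ operator in a perfectly conducting cavity is stable under every uniformly small perturbation of the functions describing the boundary in a fixed atlas. These functions need only be continuous, and no Gaffney inequality is required. If $\lambda_n$ are the eigenvalues, the numbers $(1+\lambda_n)^{-1/2}$ are Lipschitz continuous with respect to the $\sup$-norm of the perturbation, uniformly in $n$, and the resolvent is H\"older continuous with exponent $1/2$ in the operator norm. All exponents are optimal. In particular, boundary oscillations of period $\epsilon$ and amplitude $\epsilon^\alpha$ leave the limiting problem unchanged for every $\alpha>0$. The proofs rest on a homotopy formula for a group of Piola transforms. They apply to differential forms in any dimension, and they also give the Maxwell compactness property for all bounded open sets with continuous boundaries.

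\section{Introduction}

This paper is concerned with the effect of rough boundary perturbations on the resonances of a cavity $\Omega\subset\R^3$ with perfectly conducting walls. The resonances are determined by the eigenvalue problem
\begin{equation}\label{main}
\left\{
\begin{array}{ll}
\cu\cu u=\lambda u, & \text{in }\Omega,\\
\di u=0, & \text{in }\Omega,\\
\nu\times u=0, & \text{on }\partial\Omega,
\end{array}
\right.
\end{equation}
which is obtained by eliminating the magnetic field from the time-harmonic Maxwell system. Here $u$ is the electric field, $\lambda$ is the square of the frequency and $\nu$ is the outer normal. On a non-smooth set the boundary condition means that $u\in H_0(\cu,\Omega)$.

If $X_N(\Omega)=H_0(\cu,\Omega)\cap H(\di,\Omega)$ is compactly embedded into $L^2(\Omega)^3$, the eigenvalues form a divergent sequence $0\le\lambda_1[\Omega]\le\lambda_2[\Omega]\le\dots$. This compactness property goes back to \cite{weck, weber, picard}. It is known for weak Lipschitz domains and for certain domains with cusps, see \cite{bps, lsw, pww}.

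Most results on the dependence of $\lambda_n[\Omega]$ on $\Omega$ deal with images of a fixed cavity under diffeomorphisms. Hadamard-type formulas can be found in \cite{jimbo, lz21} and, for bi-Lipschitz deformations, in \cite{lpz}. An argument of Dodziuk \cite{dod} gives the convergence of the eigenvalues when the bi-Lipschitz constants of the deformations tend to one.

Lamberti and Zaccaron \cite{lz} (see also \cite{zac}) considered domains $\Omega_\epsilon$ and $\Omega$ which, in the charts of a fixed atlas $\A$, are the subgraphs of $C^{1,1}$ functions $g_{\epsilon,j}$ and $g_j$. Their main theorem gives the compact convergence of the resolvents, hence the convergence of eigenvalues and eigenfunctions, under two hypotheses. The first is that
\begin{equation}\label{lzcond}
\|D^\beta(g_{\epsilon,j}-g_j)\|_\infty=o\big(\kappa_\epsilon^{3/2-|\beta|}\big),\qquad |\beta|\le2,
\end{equation}
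for suitable $\kappa_\epsilon\to0$. The second is the Gaffney inequality $\|u\|_{H^1(\Omega_\epsilon)^3}\le C\|u\|_{X_N(\Omega_\epsilon)}$, with $C$ independent of $\epsilon$. For the model profiles
\begin{equation}\label{model}
g_\epsilon(\bar x)=\epsilon^\alpha b(\bar x/\epsilon)\psi(\bar x)
\end{equation}
they verify both hypotheses when $\alpha>3/2$. The value $3/2$ is a true threshold for hinged plates \cite{arrlam} and for viscous fluids with slip conditions \cite{casado}. The closing remark of \cite{lz} leaves the range $\alpha\le3/2$ open, and mentions that the boundary conditions might degenerate for $\alpha<3/2$. If $b$ and $\psi$ are Lipschitz continuous, Dodziuk's argument can be used for $\alpha>1$, with an error $O(\epsilon^{\alpha-1})$. It gives no convergence for $\alpha\le1$.

The purpose of this paper is to show that uniform convergence of the profile functions is enough, and to find the exact rates. Let $C(\A)$ be the class of open sets described in the atlas $\A$ by \emph{continuous} functions, and let $\da(\Omega,\tO)=\max_j\|g_j-\tilde g_j\|_\infty$. We prove that the compactness property holds in the whole class $C(\A)$ and that, for all $\Omega,\tO\in C(\A)$,
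\begin{align}
\sup_{n\in\N}\left|\frac1{\sqrt{1+\lambda_n[\Omega]}}-\frac1{\sqrt{1+\lambda_n[\tO]}}\right|&\le C\,\da(\Omega,\tO),\label{intro1}\\
\|S_\Omega-S_{\tO}\|_{L^2(\R^3)^3\to L^2(\R^3)^3}&\le C\,\da(\Omega,\tO)^{1/2}.\label{intro2}
\end{align}
Here $S_\Omega=(\cu\cu-\tau\nabla\di+1)^{-1}$ is the resolvent used in \cite{lz}, extended by zero, $\tau>0$ is a penalty parameter, and $C$ depends only on $\A$ and $\tau$. Thus the smoothness of the domains, the conditions on the derivatives in \eqref{lzcond} and the Gaffney inequality can all be removed, and the conclusion becomes quantitative. Not even a common modulus of continuity of the profiles is needed.

For the profiles \eqref{model} we obtain spectral stability for every $\alpha>0$ and every bounded continuous $b$, with an error $O(\epsilon^\alpha)$ for the eigenvalues. Stability can fail for $\alpha=0$, and none of the exponents in \eqref{intro1}, \eqref{intro2} can be improved. For perturbed sets which are not subgraphs we give a necessary and sufficient condition for the norm convergence of the resolvents.

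The closest quantitative results known to us concern scalar problems. Burenkov and Lamberti \cite{burlam} estimated the variation of each Dirichlet and Neumann eigenvalue in $C(\A)$ by $c_n\da$, and estimates for solutions and resolvents are given in \cite{savsch, stts}. Problem \eqref{main} has an additional difficulty: extension by zero, restriction and composition with a diffeomorphism destroy either the boundary condition or the control of the divergence.

Our main tool is the group $\cP_t$ of Piola transforms generated by a smooth vector field which depends only on the atlas. These transforms come from maps which send one domain \emph{into} the other, rather than onto it, so the profile functions are never differentiated. We do not estimate the divergence of $\cP_tu$ at all. Instead we use Cartan's formula, which shows that $\cP_tu-u$ is the gradient of a function in $H^1_0(\Omega)$, up to an error of order $t$.

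The ingredients have precedents. The vector field is the one introduced by Burenkov and Davies \cite{burdav} and used in \cite{burlam}. Integrating Cartan's formula is the classical way to prove the Poincar\'e lemma, see e.g.\ \cite{comc}. One-sided translations were used by Savar\'e \cite{sav} to gain half a derivative in scalar problems. The comparison of spectra by means of chain maps and chain homotopies is in the spirit of \cite{dod} and of Gromov and Shubin \cite{grsh}.

The paper is organized in the following way. Section~\ref{secpre} fixes the classes of open sets and the functional setting. In Section~\ref{secpiola} we construct the homotopy and deduce the compactness property, see Theorems~\ref{piola} and~\ref{compact}. Section~\ref{secstab} contains the main result, Theorem~\ref{principal}, and the criterion for general perturbations, Theorem~\ref{criterion}. Section~\ref{secosc} treats oscillating boundaries, see Theorem~\ref{oscill}, and the optimality of the estimates.

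\section{Preliminaries and notation}\label{secpre}

\subsection{Classes of open sets}

We work in $\R^N$, $N\ge2$, and write $x=(\bar x,x_N)$. For $V\subset\R^N$ and $\rho>0$ let $V_\rho=\{x\in V:\operatorname{dist}(x,\partial V)>\rho\}$. The following notions are taken from \cite{burlam}.

\begin{defn}\label{atlas}
An atlas $\A=(\rho,s,s',\{V_j\}_{j=1}^s,\{r_j\}_{j=1}^s)$ consists of a number $\rho>0$, integers $1\le s'\le s$, rotations $r_j$ and bounded open cuboids $V_j$ such that $r_j(V_j)=W_j\times\,]a_j^-,a_j^+[$, with $W_j$ an open box in $\R^{N-1}$. An open set $\Omega$ belongs to $C(\A)$ if
\begin{enumerate}[label=(\roman*),font=\upshape]
\item $\Omega\subset\bigcup_{j=1}^s(V_j)_\rho$;
\item $V_j\subset\Omega$ for $s'<j\le s$;
\item for $1\le j\le s'$ there is $g_j\in C(\overline{W_j})$ with $a_j^-+\rho\le g_j\le a_j^+-\rho$ and
$$r_j(\Omega\cap V_j)=\{(\bar x,x_N):\ \bar x\in W_j,\ a_j^-<x_N<g_j(\bar x)\}.$$
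\end{enumerate}
If $\Omega,\tO\in C(\A)$ have profile functions $g_j,\tilde g_j$, their atlas distance is
$$\da(\Omega,\tO)=\max_{1\le j\le s'}\|g_j-\tilde g_j\|_{L^\infty(W_j)}.$$
A bounded open set has a continuous boundary if it belongs to $C(\A)$ for some $\A$.
\end{defn}

All the classes $C^{k,\gamma}(\A)$ considered in \cite{lz} are contained in $C(\A)$.

\subsection{Function spaces}

We use differential forms, since this allows us to treat the gradient, the curl and the divergence at the same time. The translation into vector fields is given in Remark~\ref{dictionary}.

Let $\Lambda=\bigoplus_{k=0}^N\Lambda^k$ be the complexified exterior algebra of $\R^N$. We fix a weight $m(x)=\bigoplus_km_k(x)$, where $m_k(x)$ is a real symmetric operator on $\Lambda^k$, and we assume that for some $\theta\ge1$
\begin{equation}\label{weight}
\theta^{-1}I\le m(x)\le\theta I,\qquad |m(x)-m(y)|\le\theta|x-y|,\qquad x,y\in\R^N.
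\end{equation}
The space $\cH=L^2(\R^N;\Lambda)$ is endowed with the scalar product $(u,v)=\int\langle mu,v\rangle\,dx$, linear in $u$, and with the corresponding norm $\|\cdot\|$. The same symbol is used for operator norms. A superscript $k$ on a space denotes the subspace of forms of degree $k$, and $1_E$ is the characteristic function of a set $E$.

Let $U$ be any bounded open set. Forms on $U$ are always extended by zero, and $\cH(U)=1_U\cH$. We denote by $H_0(d,U)$ the closure of $C_c^\infty(U;\Lambda)$ in the norm $(\|u\|^2+\|du\|^2)^{1/2}$, where $d$ is the exterior derivative. With this domain, $d$ is a closed densely defined operator $d_U$ in $\cH(U)$. It maps $H_0(d,U)$ into itself and $d_U^2=0$. Since $d_Uu$ is also the distributional derivative of $u$ in $\R^N$, we simply write $du$.

Let $\delta_U$ be the adjoint of $d_U$ in $\cH(U)$. If $\delta_0$ is the Euclidean codifferential, then $\delta_Uu=m^{-1}\delta_0(mu)$ in the sense of distributions in $U$, with no boundary condition. We set
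$$
X(U)=H_0(d,U)\cap\operatorname{dom}\delta_U,\qquad \|u\|_{X(U)}^2=\|u\|^2+\|du\|^2+\|\delta_Uu\|^2,
$$
and $Z(U)=\{u\in X(U):\delta_Uu=0\}$.

Let $\Pi_U$ be the orthogonal projection of $\cH(U)$ onto $\ker\delta_U=(\operatorname{ran}d_U)^\perp$. It preserves the degree. Since $\overline{\operatorname{ran}d_U}\subset\ker d_U$, every $v\in H_0(d,U)$ satisfies
\begin{equation}\label{proj}
\Pi_Uv\in Z(U),\qquad d\,\Pi_Uv=dv,\qquad \|\Pi_Uv\|=\inf_{\varphi\in H_0(d,U)}\|v-d\varphi\|.
\end{equation}

The next lemma is the usual interior compactness statement.

\begin{lemma}\label{cutoff}
Let $U,U'$ be bounded open sets and $\chi\in C_c^\infty(U\cap U')$. The map $u\mapsto\chi u$ is bounded from $X(U)$ to $X(U')$, with a bound depending only on $\chi$ and $\theta$. It is compact from $X(U)$ to $\cH$.
\end{lemma}

\begin{proof}
Boundedness follows from the Leibniz rules for $d$ and $\delta_0$. Let $u_n\rightharpoonup0$ in $X(U)$ and $v_n=\chi u_n$. Let $G=(1-\Delta)^{-1}$ on $\R^N$. Since $-\Delta=d\delta_0+\delta_0d$, we have
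$$v_n=d\alpha_n+\beta_n,\qquad \alpha_n=\delta_0Gv_n,\qquad \beta_n=Gv_n+\delta_0G\,dv_n .$$
Both $\alpha_n$ and $\beta_n$ tend to zero weakly in $H^1(\R^N;\Lambda)$, hence strongly in $L^2$ on bounded sets. As $v_n$ has compact support in $U$, we may integrate by parts and obtain $\|v_n\|^2=(\delta_Uv_n,\alpha_n)+(v_n,\beta_n)\to0$.
\end{proof}

\subsection{Weak formulations and resolvent operators}

We need some elementary facts on Hilbert complexes, cf.\ \cite{brle}. The operator $D_U=d_U+\delta_U$, with domain $X(U)$, is self-adjoint in $\cH(U)$. Indeed, with respect to the splitting $(\ker d_U)^\perp\oplus\ker d_U$ it has the form
$\left(\begin{smallmatrix}0&B^*\\B&0\end{smallmatrix}\right)$,
where $B$ is the restriction of $d_U$ to the first summand. The ranges of $d_U$ and $\delta_U$ are orthogonal, so
\begin{equation}\label{isom}
\|(D_U\pm\ii)u\|=\|u\|_{X(U)},\qquad u\in X(U).
\end{equation}
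We define two operators of norm at most one in the fixed space $\cH$ by
$$
R_Uf=(D_U-\ii)^{-1}1_Uf,\qquad S_Uf=(D_U^2+1)^{-1}1_Uf.
$$
Thus $v=S_Uf$ is the unique element of $X(U)$ such that
$$
(dv,d\varphi)+(\delta_Uv,\delta_U\varphi)+(v,\varphi)=(f,\varphi)\qquad\text{for all }\varphi\in X(U).
$$
In particular $S_U$ preserves the degree, and we call $S_U^k$ its restriction to $\cH^k$. Moreover
\begin{equation}\label{RS}
R_Uf=(D_U+\ii)S_Uf=\delta_US_Uf+\ii S_Uf+dS_Uf .
\end{equation}
If $f\in\cH^k$, the three terms on the right have degrees $k-1$, $k$ and $k+1$.

From now on $0\le k\le N-1$. Suppose that $X(U)$ is compactly embedded into $\cH$. We consider the problem of finding $\lambda$ and $u\in Z^k(U)\setminus\{0\}$ such that
\begin{equation}\label{weak}
(du,d\varphi)=\lambda(u,\varphi)\qquad\text{for all }\varphi\in Z^k(U).
\end{equation}
By \eqref{proj}, the space $Z^k(U)$ has infinite dimension, and \eqref{weak} extends to all $\varphi\in H_0(d,U)$. Hence $S_Uu=(1+\lambda)^{-1}u$. The eigenvalues of \eqref{weak} form a divergent sequence, given by
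\begin{equation}\label{minmax}
\lambda_n^k[U]=\min_{\substack{V\subset Z^k(U)\\ \dim V=n}}\ \max_{u\in V\setminus\{0\}}\frac{\|du\|^2}{\|u\|^2}.
\end{equation}
We denote by $\mu_1^k[U]\ge\mu_2^k[U]\ge\dots$ the positive eigenvalues of the compact operator $S_U^k$. The relation between the two sequences is well known, see \cite{coda} for vector fields.

\begin{lemma}\label{union}
Counting multiplicities, the sequence $\mu_n^k[U]$ is the non-increasing rearrangement of all the numbers $(1+\lambda_n^k[U])^{-1}$ together with, if $k\ge1$, those numbers $(1+\lambda_n^{k-1}[U])^{-1}$ for which $\lambda_n^{k-1}[U]>0$.
\end{lemma}

\begin{proof}
By \eqref{proj}, $X^k(U)$ is the sum of $Z^k(U)$ and $X^k(U)\cap\overline{\operatorname{ran}d_U}$. The sum is orthogonal both in $\cH$ and in $X(U)$. The first summand gives problem \eqref{weak}. The second gives the operator $d_U\delta_U$ on $\overline{\operatorname{ran}d_U}$ in degree $k$. By polar decomposition, this is unitarily equivalent to $\delta_Ud_U$ on $(\ker d_U)^\perp$ in degree $k-1$, whose eigenvalues are the positive $\lambda_n^{k-1}[U]$.
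\end{proof}

\begin{remark}\label{dictionary}
Let $N=3$, and identify forms of degree one and two with vector fields, so that $d$ acts as $\nabla$, $\cu$, $\di$. Choose $m_0=1/\tau$ and $m_k=I$ for $k\ge1$. On $1$-forms we have $\delta_U=-\tau\di$, hence $X^1(U)=X_N(U)$ and
$$\|u\|_{X(U)}^2=\int_U\big(|u|^2+|\cu u|^2+\tau|\di u|^2\big)\,dx.$$
Therefore $\lambda_n^1[U]=\lambda_n[U]$ are the eigenvalues of \eqref{main}, and $S^1_U$ is the operator in \eqref{intro2}. The choice $m_1=\varepsilon$, $m_2=\mu^{-1}$ describes an anisotropic medium with Lipschitz continuous permittivity $\varepsilon$ and permeability $\mu$. The operator $S_U^2$ corresponds to the magnetic boundary conditions.
\end{remark}

\section{A Piola-type homotopy to the identity}\label{secpiola}

Fix an atlas $\A$. In this section and the next, $c$ denotes positive constants depending only on $\A$ and $\theta$.

For $j\le s'$ let $\xi_j=r_j^{-1}(0,\dots,0,1)$, and choose $\psi_j\in C_c^\infty((V_j)_{\rho/2})$ with $0\le\psi_j\le1$ and $\psi_j=1$ on $(V_j)_{3\rho/4}$. As in \cite{burdav}, we consider the vector field
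$$\xi=\sum_{j=1}^{s'}\psi_j\xi_j .$$
Let $\Phi_t$, $t\in\R$, be its flow, and let $t_0=\min\{1,\rho/(8s')\}$. The following lemma is the analogue for the flow of a property of the map $x\mapsto x-t\xi(x)$ used in \cite{burdav, burlam}.

\begin{lemma}\label{flow}
If $\Omega,\tO\in C(\A)$ and $\da(\Omega,\tO)<t\le t_0$, then $\Phi_{-t}(\overline\Omega)\subset\tO$. Moreover, $\Phi_{-t}(\overline\Omega)\subset\Omega$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $x\in\overline\Omega$, and let $B$ be the closed ball with centre $x$ and radius $\rho/8$. Since $|\xi|\le s'$, we have $\Phi_{-\sigma}(x)\in B$ for $0\le\sigma\le t$, and
$$
\Phi_{-t}(x)=x-\sum_{j=1}^{s'}t_j\xi_j,\qquad t_j=\int_0^t\psi_j(\Phi_{-\sigma}(x))\,d\sigma\in[0,t].
$$
If $t_j>0$, then $B$ meets $(V_j)_{\rho/2}$, and so $B\subset V_j$.

Choose $l$ such that $x\in\overline{(V_l)_\rho}$. Then $B\subset(V_l)_{3\rho/4}$. If $l>s'$, then $B\subset\tO$ and we are done. If $l\le s'$, then $t_l=t$. Write $r_l(x)=(\bar y,y_N)$. The continuity of $g_l$ gives $y_N\le g_l(\bar y)$, hence $y_N-t<\tilde g_l(\bar y)$, which means that $x-t_l\xi_l\in\tO$.

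Now subtract the remaining non-zero vectors $t_j\xi_j$ one at a time. All the points obtained lie in $B$. Each step leads from a point of $\tO\cap V_j$ to a point of $V_j$ lying below it in the $j$-th chart, hence again to a point of $\tO$. This proves the first assertion. The second follows by taking $\tO=\Omega$ and using the group property.
\end{proof}

We can now introduce our two operators. Here $\iota_\xi$ is the interior product with $\xi$.

\begin{defn}
For $t\ge0$ and $u\in\cH$, the Piola transform $\cP_tu$ and the Piola homotopy $\cK_tu$ are defined by
$$
\cP_tu=\Phi_t^*u,\qquad \cK_tu=\int_0^t\cP_\sigma(\iota_\xi u)\,d\sigma .
$$
\end{defn}

On $1$-forms, $\cP_tu=(D\Phi_t)^T(u\circ\Phi_t)$ is the covariant Piola transform. The family $\cP_t$ is strongly continuous in $\cH$, and $\cP_t\cP_\sigma=\cP_{t+\sigma}$. If $u$ vanishes outside a set $E$, then $\cP_tu$ vanishes outside $\Phi_{-t}(E)$.

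\begin{theorem}\label{piola}
The following statements hold for $0<t\le2$.
\begin{enumerate}[label=(\roman*),font=\upshape]
\item For all $u,v\in\cH$ we have $|(\cP_tu,\cP_tv)-(u,v)|\le ct\|u\|\|v\|$. In particular, $\|\cP_t\|^2\le1+ct$ and $\|\cK_t\|\le ct$.
\item If $U,U'$ are bounded open sets with $\Phi_{-t}(U)\subset U'$, then $\cP_t$ maps $H_0(d,U)$ into $H_0(d,U')$ and commutes with $d$.
\item If $\Omega\in C(\A)$ and $u\in H_0(d,\Omega)$, then $\cK_tu\in H_0(d,\Omega)$ and
\begin{equation}\label{cartan}
\cP_tu-u=d\cK_tu+\cK_tdu .
\end{equation}
\item If $\Omega\in C(\A)$ and $u\in X(\Omega)$, then
\begin{equation}\label{half}
\|\cP_tu-u\|^2\le ct\,\|u\|\,\|u\|_{X(\Omega)} .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\cP_tu=J_t\,(u\circ\Phi_t)$, where $J_t$ is the map induced on $\Lambda$ by $(D\Phi_t)^T$. A change of variables gives
$$
(\cP_tu,\cP_tv)=\int\langle m^{(t)}u,v\rangle\,dx,\qquad m^{(t)}=\frac{J_t^T\,m\,J_t}{\det D\Phi_t}\circ\Phi_{-t}.
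$$
Since $\xi$ is smooth with compact support, $|\Phi_{-t}(x)-x|+|D\Phi_t(x)-I|\le ct$ and $\det D\Phi_t\ge1/c$. By \eqref{weight} we get $|m^{(t)}-m|\le ct$, and (i) follows.

Statement (ii) is clear for $u\in C_c^\infty(U;\Lambda)$, and it extends to $H_0(d,U)$ by (i).

To prove (iii), let first $u\in C_c^\infty(\Omega;\Lambda)$. Then \eqref{cartan} is the integral of Cartan's formula $\frac{d}{d\sigma}\Phi_\sigma^*u=\Phi_\sigma^*(d\iota_\xi u+\iota_\xi du)$. The form $\cK_tu$ is smooth and is supported in the compact set $\bigcup_{0\le\sigma\le t}\Phi_{-\sigma}(\operatorname{supp}u)$, which lies in $\Omega$ by Lemma~\ref{flow}. In the general case, take $u_n\in C_c^\infty(\Omega;\Lambda)$ converging to $u$ in $H_0(d,\Omega)$. By (i), $\cK_tu_n\to\cK_tu$ and $d\cK_tu_n\to\cP_tu-u-\cK_tdu$ in $\cH$. This gives (iii).

Finally, let $u\in X(\Omega)$. Since $\cK_tu\in H_0(d,\Omega)$, formula \eqref{cartan} yields
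$$
|(\cP_tu-u,u)|=|(\cK_tu,\delta_\Omega u)+(\cK_tdu,u)|\le ct\,\|u\|\,\|u\|_{X(\Omega)} .
$$
We insert this bound and the inequality $\|\cP_tu\|^2-\|u\|^2\le ct\|u\|^2$ into the identity
$$
\|\cP_tu-u\|^2=\|\cP_tu\|^2-\|u\|^2-2\operatorname{Re}(\cP_tu-u,u),
$$
and we obtain \eqref{half}.
\end{proof}

Inequality \eqref{half} takes the place of the Gaffney inequality. It controls only half a derivative, in the single direction $\xi$, but its constant is the same for the whole class $C(\A)$. It may be compared with the $H^{1/2}$-regularity theorem of Costabel \cite{cos} for Lipschitz domains. A first consequence is that the spectrum is discrete.

\begin{theorem}\label{compact}
If $\Omega$ is a bounded open set with a continuous boundary, then $X(\Omega)$ is compactly embedded into $\cH$. In particular, for $N=3$ the embedding of $X_N(\Omega)$ into $L^2(\Omega)^3$ is compact.
\end{theorem}

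\begin{proof}
Let $\Omega\in C(\A)$ and $0<t\le1$. By Lemma~\ref{flow}, $F_t=\Phi_{-t}(\overline\Omega)$ is a compact subset of $\Omega$. For $u\in X(\Omega)$ the form $\cP_tu$ vanishes outside $F_t$, so \eqref{half} gives
\begin{equation}\label{layer}
\|1_{\R^N\setminus F_t}u\|\le\|u-\cP_tu\|\le c\,t^{1/2}\|u\|_{X(\Omega)} .
\end{equation}
Choose $\chi_t\in C_c^\infty(\Omega)$ with $0\le\chi_t\le1$ and $\chi_t=1$ on $F_t$. By \eqref{layer}, the embedding is the norm limit, as $t\to0$, of the maps $u\mapsto\chi_tu$. These are compact by Lemma~\ref{cutoff}.
\end{proof}

\section{Spectral stability}\label{secstab}

In the next two lemmas we assume that
\begin{equation}\label{standing}
\Omega,\tO\in C(\A),\qquad \da(\Omega,\tO)<t\le t_0 .
\end{equation}
By Lemma~\ref{flow} and Theorem~\ref{piola}~(ii), the same operator $\cP_t$ then maps $H_0(d,\Omega)$ into $H_0(d,\tO)$ and $H_0(d,\tO)$ into $H_0(d,\Omega)$.

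We start with the eigenvalues. A transplanted eigenfunction has to be projected onto $Z(\tO)$, and we must show that the projection does not lose much of its norm. This is done by transplanting it back to $\Omega$.

\begin{lemma}\label{eigenlemma}
Assume \eqref{standing}, and set $\omega=\lambda_n^k[\Omega]^{1/2}$, $\tilde\omega=\lambda_n^k[\tO]^{1/2}$. Then $\omega=0$ if and only if $\tilde\omega=0$. If they are positive, then
\begin{equation}\label{wavelength}
\frac1\omega\le\frac{1+ct}{\tilde\omega}+ct .
\end{equation}
\end{lemma}

\begin{proof}
Fix $c$ such that $\|\cP_t\|^2\le1+ct$ and $\|\cK_{2t}\|\le ct$, and suppose first that $ct\omega<1$. Let $V\subset Z^k(\Omega)$ be spanned by the first $n$ eigenfunctions. Let $u\in V$ with $\|u\|=1$, so that $\|du\|\le\omega$. For every $\varphi\in H_0(d,\tO)$, formula \eqref{cartan} gives
$$
\cP_t(\cP_tu-d\varphi)=\cP_{2t}u-d\cP_t\varphi=u+\cK_{2t}du+d(\cK_{2t}u-\cP_t\varphi).
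$$
The form $\cK_{2t}u-\cP_t\varphi$ belongs to $H_0(d,\Omega)$ and $\delta_\Omega u=0$. Hence the last term is orthogonal to $u$. Taking the scalar product with $u$, we find
$$
\|\cP_t\|\,\|\cP_tu-d\varphi\|\ge1-\|\cK_{2t}du\|\ge1-ct\omega .
$$
By \eqref{proj}, the form $\tilde u=\Pi_{\tO}\cP_tu$ lies in $Z^k(\tO)$ and satisfies
$$
\|\tilde u\|\ge\frac{1-ct\omega}{\|\cP_t\|}>0,\qquad \|d\tilde u\|=\|\cP_tdu\|\le\|\cP_t\|\,\omega .
$$
Thus $\Pi_{\tO}\cP_tV$ has dimension $n$, and \eqref{minmax} yields
$$
\tilde\omega\le\frac{(1+ct)\,\omega}{1-ct\omega}.
$$
In particular $\omega=0$ implies $\tilde\omega=0$, and the converse holds by symmetry. For $\omega>0$ the last inequality is \eqref{wavelength}. If $ct\omega\ge1$, then \eqref{wavelength} is trivial.
\end{proof}

We turn to the resolvents. The key step is an approximate Green formula for two forms defined on different domains.

\begin{lemma}\label{reslemma}
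If \eqref{standing} holds, then $\|R_\Omega-R_{\tO}\|\le c\,t^{1/2}$.
\end{lemma}

\begin{proof}
Let $u\in X(\Omega)$ and $v\in X(\tO)$. Since $\cP_tu\in H_0(d,\tO)$, we have $(\cP_tdu,v)=(\cP_tu,\delta_{\tO}v)$. Therefore
\begin{align*}
(du,v)-(u,\delta_{\tO}v)={}&\big[(du,v)-(\cP_tdu,\cP_tv)\big]\\
&+(\cP_tdu,\cP_tv-v)+(\cP_tu-u,\delta_{\tO}v).
\end{align*}
We estimate the bracket by Theorem~\ref{piola}~(i), and the other two terms by \eqref{half} on $\tO$ and on $\Omega$ respectively. This gives
$$|(du,v)-(u,\delta_{\tO}v)|\le c\,t^{1/2}\|u\|_{X(\Omega)}\|v\|_{X(\tO)}.$$
Exchanging the two domains, we get the same bound for $(\delta_\Omega u,v)-(u,dv)$. Hence
\begin{equation}\label{green}
|(D_\Omega u,v)-(u,D_{\tO}v)|\le c\,t^{1/2}\|u\|_{X(\Omega)}\|v\|_{X(\tO)} .
\end{equation}

Given $f,g\in\cH$, we choose $u=R_\Omega f$ and $v=R_{\tO}^*g=(D_{\tO}+\ii)^{-1}1_{\tO}g$. By \eqref{isom}, $\|u\|_{X(\Omega)}\le\|f\|$ and $\|v\|_{X(\tO)}\le\|g\|$. From $D_\Omega u=1_\Omega f+\ii u$ and $D_{\tO}v=1_{\tO}g-\ii v$ we obtain $(D_\Omega u,v)-(u,D_{\tO}v)=(1_\Omega f,v)-(u,1_{\tO}g)$. Consequently,
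\begin{align*}
((R_{\tO}-R_\Omega)f,g)&=(f,v)-(u,g)\\
&=(D_\Omega u,v)-(u,D_{\tO}v)+(f,1_{\R^N\setminus\Omega}v)-(1_{\R^N\setminus\tO}u,g).
\end{align*}
By Lemma~\ref{flow} and \eqref{layer}, we have $\|1_{\R^N\setminus\tO}u\|\le ct^{1/2}\|f\|$ and $\|1_{\R^N\setminus\Omega}v\|\le ct^{1/2}\|g\|$. Together with \eqref{green}, this shows that $|((R_{\tO}-R_\Omega)f,g)|\le ct^{1/2}\|f\|\|g\|$.
\end{proof}

We are ready for the main theorem. By Remark~\ref{dictionary}, the case $N=3$, $k=1$ contains \eqref{intro1} and \eqref{intro2}.

\begin{theorem}\label{principal}
Let $\A$ be an atlas in $\R^N$, let $m$ satisfy \eqref{weight}, and let $0\le k\le N-1$. There exists $C>0$, depending only on $\A$ and $\theta$, such that the following statements hold for all $\Omega,\tO\in C(\A)$.
\begin{enumerate}[label=(\roman*),font=\upshape]
\item For all $n\in\N$,
\begin{align}
\big|(1+\lambda_n^k[\Omega])^{-1/2}-(1+\lambda_n^k[\tO])^{-1/2}\big|&\le C\,\da(\Omega,\tO),\label{est1}\\
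\big|\mu_n^k[\Omega]^{1/2}-\mu_n^k[\tO]^{1/2}\big|&\le C\,\da(\Omega,\tO).\label{est2}
\end{align}
\item For all $f\in\cH^k$, the solutions $v=S_\Omega f$ and $\tilde v=S_{\tO}f$ satisfy
\begin{equation}\label{est3}
\|v-\tilde v\|+\|dv-d\tilde v\|+\|\delta_\Omega v-\delta_{\tO}\tilde v\|\le C\,\da(\Omega,\tO)^{1/2}\|f\| .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The left-hand sides of \eqref{est1} and \eqref{est2} are at most $1$, and that of \eqref{est3} is at most $6\|f\|$. We may therefore assume that $\da(\Omega,\tO)<t_0$. It is enough to prove the estimates with $\da(\Omega,\tO)$ replaced by any $t$ as in \eqref{standing}.

Let $\omega,\tilde\omega$ be as in Lemma~\ref{eigenlemma}. If both vanish, \eqref{est1} is obvious. Otherwise both are positive. The function $F(x)=x/\sqrt{1+x^2}$ is increasing, $1$-Lipschitz and bounded by $1$ on $[0,\infty[$, and $F(\kappa x)\le\kappa F(x)$ for $\kappa\ge1$. So \eqref{wavelength} implies
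$$
F(1/\omega)\le(1+ct)F(1/\tilde\omega)+ct\le F(1/\tilde\omega)+2ct .
$$
Since $F(1/\omega)=(1+\omega^2)^{-1/2}$, this inequality and the symmetric one give \eqref{est1}.

If $k\ge1$, Lemma~\ref{eigenlemma} shows that $\lambda_n^{k-1}[\Omega]$ and $\lambda_n^{k-1}[\tO]$ are positive for the same indices $n$. Hence the lists in Lemma~\ref{union} for $\Omega$ and $\tO$ correspond term by term. By \eqref{est1} in degrees $k$ and $k-1$, the square roots of corresponding terms differ by at most $ct$. Non-increasing rearrangement does not increase the $\sup$-distance between two positive sequences tending to zero, and \eqref{est2} follows.

By \eqref{RS}, the three terms on the left of \eqref{est3} are the norms of the components of $(R_\Omega-R_{\tO})f$ of degrees $k$, $k+1$ and $k-1$. Thus \eqref{est3} follows from Lemma~\ref{reslemma}.
\end{proof}

\begin{remark}\label{compare}
By the mean value theorem, \eqref{est1} implies
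\begin{equation}\label{est4}
|\lambda_n^k[\Omega]-\lambda_n^k[\tO]|\le16\,C\,(1+\lambda_n^k[\Omega])^{3/2}\,\da(\Omega,\tO)
\end{equation}
whenever $2C\da(\Omega,\tO)\le(1+\lambda_n^k[\Omega])^{-1/2}$.

If $\da(\Omega_\epsilon,\Omega)\to0$, then \eqref{est3} gives $S_{\Omega_\epsilon}f_\epsilon-S_\Omega f_\epsilon\to0$ for every bounded family $f_\epsilon$ in $\cH^k$. As $S_\Omega$ is compact, this implies the compact convergence of the resolvents considered in \cite{lz}. Since \eqref{lzcond} with $\beta=0$ forces $\da(\Omega_\epsilon,\Omega)\to0$, the main theorem of \cite{lz} is a special case of Theorem~\ref{principal}.
\end{remark}

The eigenfunctions converge at the same rate as the resolvents. For problem \eqref{main}, the next estimate controls both the electric and the magnetic field.

\begin{cor}\label{eigenfunctions}
Let $\Omega\in C(\A)$, and let $\lambda=\lambda_n^k[\Omega]=\dots=\lambda_{n+p-1}^k[\Omega]$ have multiplicity $p$. There exists $C'>0$ with the following property. Let $\tO\in C(\A)$ satisfy $\da(\Omega,\tO)\le1/C'$, and let $\tilde u_j$, $n\le j<n+p$, be orthonormal eigenfunctions associated with $\lambda_j^k[\tO]$. Then the eigenspace of $\lambda$ has an orthonormal basis $u_j$, $n\le j<n+p$, such that
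$$
\|u_j-\tilde u_j\|+\|du_j-d\tilde u_j\|\le C'\,\da(\Omega,\tO)^{1/2}.
$$
\end{cor}

\begin{proof}
Set $h=\da(\Omega,\tO)$, $\mu=(1+\lambda)^{-1}$ and $\tilde\mu_j=(1+\lambda_j^k[\tO])^{-1}$. If $k\ge1$, multiplying $m_{k-1}$ by a positive constant does not affect problem \eqref{weak} in degree $k$, and divides the eigenvalues in degree $k-1$ by that constant. By Lemma~\ref{union}, we may thus assume that the eigenspace $E$ of $\lambda$ equals $\ker(S_\Omega^k-\mu)$. By Theorem~\ref{principal},
$$
\|(S_\Omega-\mu)\tilde u_j\|\le\|S_\Omega^k-S_{\tO}^k\|+|\tilde\mu_j-\mu|=O(h^{1/2}).
$$
Since $\mu$ is isolated in the spectrum of the self-adjoint operator $S_\Omega^k$, the distance from $\tilde u_j$ to $E$ is $O(h^{1/2})$. For small $h$, the Gram--Schmidt process applied to the projections of the $\tilde u_j$ onto $E$ gives an orthonormal basis $u_j$ of $E$ with $\|u_j-\tilde u_j\|=O(h^{1/2})$. Finally,
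$$
\mu\,(du_j-d\tilde u_j)=dS_\Omega(u_j-\tilde u_j)+(dS_\Omega-dS_{\tO})\tilde u_j+(\tilde\mu_j-\mu)\,d\tilde u_j .
$$
Here $\|dS_\Omega\|\le1$, and $\|d\tilde u_j\|^2=\lambda_j^k[\tO]$ is bounded by \eqref{est4}. By Theorem~\ref{principal}, the right-hand side is $O(h^{1/2})$.
\end{proof}

We end this section by dropping all regularity and subgraph assumptions on the perturbed sets. The only obstruction to stability is then the concentration of fields of bounded energy at the boundary. For the Neumann Laplacian, a criterion of this kind is due to Arrieta and Carvalho \cite{arrcar}.

\begin{theorem}\label{criterion}
Let $\Omega\in C(\A)$, and let $\Omega_\epsilon$, $\epsilon>0$, be bounded open sets. Assume that, for every compact set $K\subset\Omega$ and every open set $U\supset\overline\Omega$, we have $K\subset\Omega_\epsilon\subset U$ for all small $\epsilon$. Then the following statements are equivalent:
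\begin{enumerate}[label=(\roman*),font=\upshape]
\item $\|S_{\Omega_\epsilon}^k-S_\Omega^k\|\to0$ as $\epsilon\to0$;
\item for every $\eta>0$ there is a compact set $K\subset\Omega$ such that, for all small $\epsilon$,
$$\|1_{\R^N\setminus K}u\|\le\eta\,\|u\|_{X(\Omega_\epsilon)}\qquad\text{for all }u\in X^k(\Omega_\epsilon).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). For any bounded open set $U$, the operator $(S_U^k)^{1/2}$ maps $\cH^k(U)$ isometrically onto $X^k(U)$. Hence the square of the best constant $\eta$ for $U$ and $K$ is $\|1_{\R^N\setminus K}S_U^k1_{\R^N\setminus K}\|$. By \eqref{layer}, this number is at most $ct$ for $U=\Omega$ and $K=F_t$. By (i), it is at most $ct+o(1)$ for $U=\Omega_\epsilon$, and (ii) follows.

Assume (ii). We argue along a sequence $\epsilon\to0$ and pass to subsequences freely. Let $f_\epsilon\in\cH^k$ with $\|f_\epsilon\|\le1$ and $f_\epsilon\rightharpoonup f$. Since $S_\Omega$ is compact, it suffices to prove that $v_\epsilon=S_{\Omega_\epsilon}f_\epsilon$ converges strongly to $S_\Omega f$.

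We first identify the weak limit. Let $u_\epsilon=R_{\Omega_\epsilon}f_\epsilon$. By \eqref{isom} we may assume that $u_\epsilon\rightharpoonup u$, $du_\epsilon\rightharpoonup du$ and $\delta_{\Omega_\epsilon}u_\epsilon\rightharpoonup w$ in $\cH$. Fix $t\in\,]0,1]$. By Lemma~\ref{flow}, the open set $\Phi_t(\Omega)$ contains $\overline\Omega$, so it contains $\Omega_\epsilon$ for small $\epsilon$. Thus $\cP_tu_\epsilon\in H_0(d,\Omega)$, and by weak closedness $\cP_tu\in H_0(d,\Omega)$. Letting $t\to0$, we get $u\in H_0(d,\Omega)$. For $\varphi\in C_c^\infty(\Omega;\Lambda)$ and small $\epsilon$ we have
$$
(u_\epsilon,d\varphi)=(\delta_{\Omega_\epsilon}u_\epsilon,\varphi),\qquad (du_\epsilon+\delta_{\Omega_\epsilon}u_\epsilon-\ii u_\epsilon,\varphi)=(f_\epsilon,\varphi).
$$
In the limit we find $u\in X(\Omega)$, $\delta_\Omega u=1_\Omega w$ and $u=R_\Omega f$. Taking the components of degree $k$ in \eqref{RS}, we conclude that $v_\epsilon\rightharpoonup S_\Omega f$.

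Now let $\eta$ and $K$ be as in (ii), and take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on $K$. Since $\|v_\epsilon\|_{X(\Omega_\epsilon)}\le1$, Lemma~\ref{cutoff} shows that $\chi v_\epsilon$ is bounded in $X(\Omega)$ for small $\epsilon$. By Theorem~\ref{compact}, $\chi v_\epsilon\to\chi S_\Omega f$. The norms of $(1-\chi)v_\epsilon$ and of its weak limit are at most $\eta$. Hence $\limsup\|v_\epsilon-S_\Omega f\|\le2\eta$, and $\eta$ is arbitrary.
\end{proof}

\section{Applications to oscillating boundaries and sharpness of the estimates}\label{secosc}

In this section $N=3$, $k=1$, and the weight is the constant one of Remark~\ref{dictionary}. Let $\Omega$ be a bounded open set with a continuous boundary. Let $W\subset\R^2$ be a bounded open rectangle and $V=W\times\,]-1,1[$. We assume that
$$\Omega\cap V=\{(\bar x,x_3):\ \bar x\in W,\ -1<x_3<g(\bar x)\},$$
where $g\in C(\overline W)$ and $\max|g|<1$. For small $\phi\in C_c(W)$, let $\Omega^\phi$ be the set obtained by replacing $g$ with $g+\phi$ and leaving $\Omega\setminus V$ unchanged.

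\begin{lemma}\label{common}
For every compact set $L\subset W$ there exist an atlas $\A$ and $h_0\in\,]0,1[$ such that $\Omega^\phi\in C(\A)$ and $\da(\Omega,\Omega^\phi)=\|\phi\|_\infty$ whenever $\phi$ is continuous, supported in $L$, and $\|\phi\|_\infty\le h_0$.
\end{lemma}

\begin{proof}
The graph $\Gamma$ of $g$ over $L$ is a compact subset of $V$. Cover $\overline\Omega\setminus V$ by finitely many small interior or boundary charts of $\Omega$ whose closures do not meet $\Gamma$, and add the chart $V$. Choose $\rho$ so small that the sets $(V_j)_\rho$ cover $\overline\Omega$ and the bounds in Definition~\ref{atlas}~(iii) hold strictly. The sets $\Omega$ and $\Omega^\phi$ differ only within distance $h_0$ of $\Gamma$. For small $h_0$, this region lies in $\bigcup_j(V_j)_\rho$ and meets no chart other than $V$, and $g+\phi$ still satisfies the required bounds.
\end{proof}

\subsection{Families of oscillating boundaries}

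The following theorem answers the question left open in \cite{lz}. No strange term appears at $\alpha=3/2$, and no degeneration occurs for $0<\alpha<3/2$.

\begin{theorem}\label{oscill}
Let $\Omega$ be as above, let $b$ be a bounded continuous function on $\R^2$, $\psi\in C_c(W)$ and $\alpha>0$. Let $\Omega_\epsilon=\Omega^{\phi_\epsilon}$, where $\phi_\epsilon(\bar x)=\epsilon^\alpha b(\bar x/\epsilon)\psi(\bar x)$. Then, as $\epsilon\to0$,
$$
\|S^1_{\Omega_\epsilon}-S^1_\Omega\|=O(\epsilon^{\alpha/2}),\qquad \lambda_n[\Omega_\epsilon]=\lambda_n[\Omega]+O(\epsilon^\alpha)\quad\text{for every }n\in\N .
$$
The eigenfunctions and their curls converge with rate $O(\epsilon^{\alpha/2})$ in the sense of Corollary~\ref{eigenfunctions}.
\end{theorem}

\begin{proof}
By Lemma~\ref{common}, for small $\epsilon$ the sets $\Omega_\epsilon$ and $\Omega$ belong to one class $C(\A)$, and $\da(\Omega_\epsilon,\Omega)\le\epsilon^\alpha\|b\|_\infty\|\psi\|_\infty$. Now apply \eqref{est3}, \eqref{est4} and Corollary~\ref{eigenfunctions}.
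\end{proof}

\subsection{Sharpness}

We first show that the powers of $\da$ in Theorem~\ref{principal} are optimal.

\begin{example}
For small $h>0$, the concentric balls $B_1$ and $B_{1+h}$ belong to one atlas class, and their atlas distance is $O(h)$. By scaling, $\lambda_n[B_{1+h}]=(1+h)^{-2}\lambda_n[B_1]$. So the right-hand side of \eqref{est1} cannot be replaced by $o(\da)$, even for fixed $n$.

Next, let $W=\,]0,\pi[^2$, $\Omega=W\times\,]-1,0[$ and $g=0$. Fix $\psi\in C_c^\infty(W)$ with $0\le\psi\le1$ and $\psi=1$ on $[1,2]^2$, and let $\tO=\Omega^{-h\psi}$, so that $\da(\Omega,\tO)=h$. The field $u=(0,0,\sin x_1\sin x_2)$ solves \eqref{main} in $\Omega$ with $\lambda=2$, hence $S_\Omega u=u/3$. Since $S_{\tO}u$ vanishes in $\Omega\setminus\tO$,
$$
\|S_\Omega u-S_{\tO}u\|^2\ge\frac h9\int_W\psi(\bar x)\sin^2x_1\sin^2x_2\,d\bar x .
$$
Thus the exponent $1/2$ in \eqref{intro2} and \eqref{est3} cannot be increased.
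\end{example}

The next example uses the familiar fact that a narrow groove of depth $h$ in a conducting wall resonates at a frequency of order $1/h$, whatever its width.

\begin{example}
Let $\Omega=\,]0,\pi[^2\times\,]-1,0[$ and $\psi$ be as above. Let $\A$ and $h_0$ be given by Lemma~\ref{common} with $L=\operatorname{supp}\psi$. For $0<h\le h_0$ consider the Lipschitz domain $\Omega_{h,\epsilon}=\Omega^\phi$, where
$$\phi(\bar x)=h\operatorname{dist}(x_1/\epsilon,2\mathbb Z)\,\psi(\bar x).$$
Over $[1,2]^2$ it has at least $1/(2\epsilon)-2$ complete triangular grooves, of depth $h$ and width $2\epsilon$. In one of them, take cylindrical coordinates $(r,\vartheta,x_2)$ around its top edge, with $\vartheta$ measured from the downward direction. Fix non-zero real functions $p\in C_c^\infty(]0,1[)$ and $q\in C_c^\infty(]1,2[)$. Set
$$
u=p(r/h)\,q(x_2)\,e_\vartheta\qquad\text{for }0<r<h,\quad |\vartheta|<\arctan(\epsilon/h),\quad 1<x_2<2,
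$$
and $u=0$ in the rest of $\Omega_{h,\epsilon}$. This field is smooth and divergence free in $\Omega_{h,\epsilon}$. It is normal to the two walls of the groove and vanishes on the rest of the boundary. Hence $u\in Z^1(\Omega_{h,\epsilon})$. Since $|\cu u|^2=|r^{-1}\partial_r(ru_\vartheta)|^2+|\partial_{x_2}u_\vartheta|^2$, we get
$$
\frac{\|\cu u\|^2}{\|u\|^2}=\frac1{h^2}\,\frac{\int_0^1|(\sigma p(\sigma))'|^2\sigma^{-1}d\sigma}{\int_0^1p(\sigma)^2\sigma\,d\sigma}+\frac{\int_1^2|q'|^2dx_2}{\int_1^2q^2dx_2}\le\frac{c_0}{h^2},
$$
with $c_0$ independent of $h$ and $\epsilon$. Different grooves give fields with disjoint supports. By \eqref{minmax},
\begin{equation}\label{grooves}
\limsup_{\epsilon\to0}\lambda_n[\Omega_{h,\epsilon}]\le c_0h^{-2}\qquad\text{for every }n\in\N .
\end{equation}

Since $\lambda_n[\Omega]\to\infty$, inequality \eqref{grooves} has three consequences. First, spectral stability can fail for $\alpha=0$, so the range of $\alpha$ in Theorem~\ref{oscill} is optimal.

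Second, the power $-1/2$ in \eqref{est1} cannot be replaced by $-\beta$ with $0<\beta<1/2$. Otherwise, letting $\epsilon\to0$ and then $n\to\infty$, we would obtain $(1+c_0h^{-2})^{-\beta}\le Ch$ for all $h\le h_0$, which is false for small $h$.

Third, \eqref{grooves} remains true if we keep only $\lfloor\epsilon^{-1/2}\rfloor$ of these grooves and set $\phi=0$ for the other values of $x_1$. Then $\phi\to0$ in $L^r(W)$ for every $r<\infty$. Hence uniform convergence of the profiles cannot be weakened to convergence in any of these spaces.
\end{example}

\begin{remark}
Closeness of the boundaries in the Hausdorff distance is not sufficient either, so condition (ii) in Theorem~\ref{criterion} is a real restriction. Let $\Omega$ be a ball, and let $\Omega_\epsilon$ be obtained by removing a closed ball contained in $\Omega$ which shrinks to a point of $\partial\Omega$ as $\epsilon\to0$. Consider the harmonic function in $\Omega_\epsilon$ equal to $1$ on the small sphere and to $0$ on $\partial\Omega$. Its gradient solves \eqref{main} with $\lambda=0$. Thus $\lambda_1[\Omega_\epsilon]=0$ for all $\epsilon$, while $\lambda_1[\Omega]>0$.
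\end{remark}

\end{document}
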